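\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hh}{\mathcal{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Oo}{\mathcal{O}}

\begin{document}

\title[Saitoh's conjecture on products of planar domains]
{A short proof of Saitoh's conjecture on products of planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorems of Guan and Yuan that compare weighted Hardy kernels and weighted Bergman kernels on products of planar domains, including the versions for jets and the cases of equality. Apart from classical function theory, the only tool is H\"ormander's $L^2$ estimate.
\end{abstract}

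\maketitle

\section{Introduction}

The Hardy spaces of the disc go back to \cite{hardy}. Rudin \cite{rudin} carried them over to a planar domain $D$: a holomorphic function $f$ lies in $H^2(D)$ when $|f|^2$ has a harmonic majorant. By a \emph{regular region} we mean a bounded planar domain whose boundary consists of finitely many disjoint analytic Jordan curves. Let $D$ be such a region, and let $G<0$ be its Green function with pole $z$. On $\partial D$, $|\nabla G|$ is the outer normal derivative of $G$. The conjugate Hardy kernel is given by
$$\frac1{\hat K(z)}=\inf\Big\{\frac1{2\pi}\int_{\partial D}|f|^2\frac{|dw|}{|\nabla G|}: f\in H^2(D),\ f(z)=1\Big\}.$$
Saitoh \cite{saitoh} conjectured the following comparison with the Bergman kernel $B(z)$, and Guan proved it.

\begin{Theorem}[\cite{guan}]
If $D$ is not simply connected, then $\hat K(z)>\pi B(z)$.
\end{Theorem}

Guan and Yuan added weights and derivatives in \cite{GYw}, and passed to products of planar domains in \cite{GY}. Further extensions appear in \cite{GYm,GLY}. The proof in \cite{GY} rests on three earlier theorems: the concavity of minimal $L^2$ integrals \cite{GYc}, the classification of the linear case of that concavity on products of Riemann surfaces \cite{GYc4}, and the one-variable theorem of \cite{GYw}. In \cite{guan}, equality is excluded by means of the equality case of Suita's conjecture, settled by Guan and Zhou \cite{GZ}; see \cite{XZ} for another approach to that case.

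This article proves the product theorems without any of these results, and without an optimal $L^2$ extension theorem.

\subsection{The Hardy space over $\partial M$}

Let $D_1,\dots,D_n$ be regular regions, $M=\prod_jD_j$ and $M_j=\prod_{l\ne j}D_l$. We write points of $M$ as $(w_j,\hat w_j)\in D_j\times M_j$. Fix $z_0=(z_1,\dots,z_n)\in M$ and numbers $p_j>0$. Let $G_j$ be the Green function of $D_j$ with pole $z_j$. Let $\varphi_j$ be a function on $\overline{D_j}$ that is subharmonic on $D_j$, and finite and continuous at each point of $\partial D_j$. Put
$$\psi=\max_j2p_jG_j(w_j),\qquad \varphi=\sum_j\varphi_j(w_j),\qquad \rho=\frac{e^{-\varphi}}{p_j|\nabla G_j|}\ \text{ on }\partial D_j\times M_j .$$
The space $H^2_\rho(M,\partial M)$ consists of the $f\in\Oo(M)$ such that every slice $f(\cdot,\hat w_j)$ lies in $H^2(D_j)$, for all $j$, and
$$\|f\|^2_{\partial M,\rho}=\sum_j\frac1{2\pi}\int_{M_j}\int_{\partial D_j}|f|^2\rho\,|dw_j|\,dV(\hat w_j)<\infty .$$
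Here and below, functions are identified with their nontangential boundary values.

Let $c$ be a positive measurable function on $[0,\infty)$, bounded away from zero on bounded intervals, and put
$$C_0=\int_0^\infty c(t)e^{-t}dt,\qquad \tilde\rho=c(-\psi)e^{-\varphi}.$$
We assume $C_0<\infty$. For an ideal $I\subset\Oo_{z_0}$ and a germ $h_0\notin I$, define
\begin{align*}
1/K^{I,h_0}_{\partial M,\rho}(z_0)&=\inf\big\{\|f\|^2_{\partial M,\rho}:f\in H^2_\rho(M,\partial M),\ f-h_0\in I\big\},\\
1/B^{I,h_0}_{\tilde\rho}(z_0)&=\inf\Big\{\int_M|f|^2\tilde\rho:f\in\Oo(M),\ f-h_0\in I\Big\}.
\end{align*}
Membership in an ideal always refers to the germ at $z_0$. For the maximal ideal and $h_0=1$ we get the diagonal values $K_{\partial M,\rho}(z_0)$ and $B_{\tilde\rho}(z_0)$ of the two reproducing kernels.

For $u$ harmonic on $D_j$, let $\chi_{j,u}$ be the monodromy character of a multivalued holomorphic function of modulus $e^u$. Let $\chi_{j,z_j}$ be the character obtained in the same way from $e^{G_j}$. Thus $\chi_{j,z_j}^{k+1}=\chi_{j,-u}$ means that $e^{(k+1)G_j+u}$ is the modulus of a single-valued holomorphic function on $D_j$.

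\begin{Theorem}[{\cite[Theorem 1.3]{GY}}]\label{thm:A}
Let $n>1$, $\sum_j1/p_j\le1$ and $B_{\tilde\rho}(z_0)>0$. Then
$$K_{\partial M,\rho}(z_0)\ge\pi C_0B_{\tilde\rho}(z_0).$$
Equality is equivalent to the following three conditions together:

$(1)$ $\sum_j1/p_j=1$;

$(2)$ for each $j$, $\varphi_j=2\log|g_j|+2u_j$ with $u_j$ harmonic on $D_j$, $g_j$ entire and $g_j(z_j)\neq0$;

$(3)$ $\chi_{j,z_j}=\chi_{j,-u_j}$ for each $j$.
\end{Theorem}

To state the version for jets, let $\J=\mathcal I(\psi)_{z_0}$ be the ideal of germs $f$ with $|f|^2e^{-\psi}$ integrable near $z_0$. For $\alpha\in\mathbb Z_{\ge0}^n$ put $\ell(\alpha)=\sum_j(\alpha_j+1)/p_j$, and let $E=\{\alpha:\ell(\alpha)=1\}$.

\begin{Theorem}[{\cite[Theorem 1.5]{GY}}]\label{thm:B}
Let $n\ge1$, $\J\subset I$, $h_0\notin I$ and $B^{I,h_0}_{\tilde\rho}(z_0)>0$. Then the infimum defining $K^{I,h_0}_{\partial M,\rho}(z_0)$ is attained at a unique function $f_0$, and
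\begin{equation}\label{eq:main}
K^{I,h_0}_{\partial M,\rho}(z_0)\ge\pi C_0B^{I,h_0}_{\tilde\rho}(z_0).
\end{equation}
Equality is equivalent to the following three conditions together:

$(1)$ $f_0-\sum_{\alpha\in E}d_\alpha(w-z_0)^\alpha\in\J$ for some constants $d_\alpha$, not all zero;

$(2)$ for each $j$, $\varphi_j=2\log|g_j|+2u_j$ with $u_j$ harmonic on $D_j$, $g_j$ entire and $g_j(z_j)\ne0$, where $g_1\equiv1$ if $n=1$;

$(3)$ $\chi_{j,z_j}^{\alpha_j+1}=\chi_{j,-u_j}$ for each $j$ and each $\alpha\in E$ with $d_\alpha\ne0$.
\end{Theorem}

\begin{Remark}\label{r:1}
In \cite{GY} it is also assumed that $c(t)e^{-t}$ decreases and that $c(0+)=c(0)=1$. Neither assumption is needed. The proof also recovers the fact from \cite{GY} that, in the case of equality, $f_0$ solves the Bergman extremal problem as well.
\end{Remark}

\subsection{The Hardy space over $S$}

Let $S=\prod_j\partial D_j$ and $\lambda=e^{-\varphi}\prod_j|\nabla G_j|^{-1}$. The space $H^2_\lambda(M,S)$ is the closure of $\Oo(M)\cap C(\overline M)$ for the norm
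$$\|f\|_{S,\lambda}^2=(2\pi)^{-n}\int_S|f|^2\lambda\,|dw_1|\cdots|dw_n|.$$
Its elements extend to $M$ by the iterated Cauchy integral. Define $K^{I,h_0}_{S,\lambda}(z_0)$ by the same extremal problem as above, now in this space.

\begin{Theorem}[{\cite[Theorems 1.9 and 1.12]{GY}}]\label{thm:C}
Let $n>1$. Let $h_0=\prod_jh_j(w_j)$, where $h_j$ vanishes to order $\beta_j\le k_j$ at $z_j$, and let $I$ be generated by the functions $(w_j-z_j)^{k_j+1}$. If $K^{I,h_0}_{\partial M,\rho}(z_0)>0$, then
$$\Big(\prod_j(k_j+1)\Big)K^{I,h_0}_{S,\lambda}(z_0)\ge\Big(\sum_j\frac{k_j+1}{p_j}\Big)\pi^{n-1}K^{I,h_0}_{\partial M,\rho}(z_0).$$
Equality holds exactly when, for each $j$, $\beta_j=k_j$, $\varphi_j$ is harmonic and $\chi_{j,z_j}^{k_j+1}=\chi_{j,-\varphi_j/2}$.
\end{Theorem}

The idea is to compare the Hardy minimum with each level set of $\psi$ separately. One application of H\"ormander's estimate shows that every competitor has, on almost every level set, normalized mass at least the Hardy minimum (Corollary \ref{c:level}). Integrating over the levels gives \eqref{eq:main} for every $c$, and shows that equality does not depend on $c$. The case of equality then splits into one-variable problems, which are settled by the Cauchy--Schwarz inequality.

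Several ingredients are borrowed. Multiplying a minimal solution of $\bar\partial$ by $e^\Phi$, so that it becomes minimal for a new weight, is the device of Berndtsson and Charpentier \cite{BC}. Proposition \ref{p:key} is a variant of Berndtsson's estimates \cite{B96,B01} in which the sharp constant is kept. Chen and Fu \cite{CF} used the same device, and Hardy norms as limits of weighted Bergman norms, to compare Szeg\H{o} and Bergman kernels near the boundary. The function $L$ in Proposition \ref{p:one} is a classical adjoint kernel (see \cite{nehari,saitoh}). From \cite{GY} we take the explicit extremal functions, the use of bases ordered by vanishing order, the estimate of Taylor coefficients in Step 1 below, and the plan of the proof of Theorem \ref{thm:C}.

Section \ref{s:prep} collects standard facts, and Section \ref{s:prop} contains the two main propositions. Theorems \ref{thm:A} and \ref{thm:B} are proved in Section \ref{s:proof}, and Theorem \ref{thm:C} in Section \ref{s:S}.

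\section{Preparations}\label{s:prep}

\subsection{The Hardy space $H^2(D)$}

Let $D$ be a regular region and $G$ its Green function with pole $z$. The following facts are classical; see \cite{rudin} and \cite[Chapter 10]{duren}.

\begin{Lemma}\label{l:H2}
$(a)$ A function $f\in\Oo(D)$ lies in $H^2(D)$ if and only if $\liminf_{t\uparrow0}\int_{\{G=t\}}|f|^2|dw|<\infty$. In that case $f|_{\{G=t\}}$, moved to $\partial D$ along the gradient lines of $G$, converges in $L^2$ to the boundary value of $f$, and $f$ is the Cauchy integral of that boundary value.

$(b)$ If $L\in L^2(\partial D)$ and $\int_{\partial D}Lh\,dw=0$ for all $h$ holomorphic near $\overline D$, then $L$ is the boundary value of a function in $H^2(D)$.

$(c)$ $\Oo(D)\cap C(\overline D)$ is dense in $H^2(D)$.
\end{Lemma}

We also use a consequence of the Poisson--Jensen formula. If $W$ is subharmonic on $D$, then $\int_{\{G=t\}}W|\nabla G||dw|$ is nondecreasing in $t$, and it is constant only if $W$ is harmonic.

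\subsection{Integrals over level sets}

Write $\Hh=H^2_\rho(M,\partial M)$. Let $A$ and $A_j$ be the Bergman spaces of $(M,e^{-\varphi})$ and $(D_j,e^{-\varphi_j})$, with inner products $\langle\cdot,\cdot\rangle$ and $\langle\cdot,\cdot\rangle_j$. Let $[\cdot,\cdot]$ be $\pi$ times the inner product of $\Hh$, and put
$$[f,h]_j=\int_{\partial D_j}f\bar h\,e^{-\varphi_j}\frac{|dw_j|}{2|\nabla G_j|}.$$
For products of functions $f_j,h_j\in H^2(D_j)\cap A_j$ we then have
\begin{equation}\label{eq:prod}
\Big[\prod_jf_j,\prod_jh_j\Big]=\sum_j\frac1{p_j}[f_j,h_j]_j\prod_{l\ne j}\langle f_l,h_l\rangle_l .
\end{equation}
For $f$ continuous on $M$ and $s<0$, put $M_j(s)=\prod_{l\ne j}\{2p_lG_l<s\}$ and
$$\sigma_f(s)=e^{-s}\sum_j\int_{M_j(s)}\int_{\{2p_jG_j=s\}}|f|^2e^{-\varphi}\frac{|dw_j|}{2p_j|\nabla G_j|}\,dV(\hat w_j).$$
By the coarea formula, every Borel function $b\ge0$ satisfies
\begin{equation}\label{eq:coarea}
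\int_Mb(\psi)|f|^2e^{-\varphi-\psi}=\int_{-\infty}^0b(s)\sigma_f(s)\,ds .
\end{equation}

\begin{Lemma}\label{l:fatou}
$(a)$ If $f\in\Oo(M)$ and $\liminf_{s\uparrow0}\sigma_f(s)<\infty$, then $f\in\Hh$ and $[f,f]\le\liminf_{s\uparrow0}\sigma_f(s)$.

$(b)$ $\Hh$ is a Hilbert space, and convergence in $\Hh$ implies locally uniform convergence.
\end{Lemma}

\begin{proof}
Note that $e^{-\varphi}$ has a positive lower bound.

$(a)$ Choose $s_i\uparrow0$ realizing the lower limit. Given $\hat w_j\in M_j$, the sub-mean value inequality on a small ball around $\hat w_j$ shows that the integrals $\int_{\{2p_jG_j=s_i\}}|f(\cdot,\hat w_j)|^2|dw_j|$ are bounded for large $i$. So every slice lies in $H^2(D_j)$. By Lemma \ref{l:H2}$(a)$, the inner integrals in $\sigma_f(s_i)$ converge to the corresponding integrals over $\partial D_j$. Now apply Fatou's lemma in $\hat w_j$.

$(b)$ For $f\in\Hh$, the integral $\int_{\{G_j=t\}}|f(\cdot,\hat w_j)|^2|\nabla G_j||dw_j|$ is plurisubharmonic in $\hat w_j$, and it increases to the integral over $\partial D_j$ as $t\uparrow0$. The latter therefore satisfies the sub-mean value inequality, so it is at most a constant times $[f,f]$, locally uniformly in $\hat w_j$. Hence a Cauchy sequence in $\Hh$ converges in $H^2(D_j)$ on every slice, and locally uniformly on $M$. By Fatou's lemma it converges in $\Hh$.
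\end{proof}

\subsection{Two local facts}

Write $f_\alpha$ for the Taylor coefficients of $f$ at $z_0$, and put $\kappa_\alpha=\prod_j\pi/(\alpha_j+1)$. Near $z_0$, $\psi$ differs by a bounded function from $\psi_0=\max_j2p_j\log|w_j-z_j|$. The sublevel sets of $\psi_0$ are polydiscs, so for very negative $s$ Parseval's formula gives
\begin{equation}\label{eq:parseval}
\int_{\{\psi_0<s\}}|f|^2=\sum_\alpha\kappa_\alpha|f_\alpha|^2e^{\ell(\alpha)s}.
\end{equation}
Multiplying by $e^{-s}$ and integrating in $s$, we see that
\begin{equation}\label{eq:J}
f\in\J\iff f_\alpha=0\text{ whenever }\ell(\alpha)\le1 .
\end{equation}
In particular, when $\J\subset I$, the condition $f-h_0\in I$ involves only finitely many Taylor coefficients.

\begin{Lemma}\label{l:g}
There is a polynomial $g_j$, with all its zeros in $D_j$, such that $\varphi_j-2\log|g_j|$ is subharmonic, $g_jH^2(D_j)\subset A_j$, and $g_j$ divides every element of $A_j$. If $\varphi_j(z_j)>-\infty$, then $g_j(z_j)\ne0$.
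\end{Lemma}

\begin{proof}
Let $\nu(x)$ be the mass of $\frac1{2\pi}\Delta\varphi_j$ at $x$. Since $\varphi_j$ is bounded near $\partial D_j$, only finitely many $x$ have $\nu(x)\ge2$. Put $g_j=\prod_x(w-x)^{\lfloor\nu(x)/2\rfloor}$. Then $\varphi_j-2\log|g_j|$ is subharmonic, with all point masses less than $2$. By the standard integrability criterion \cite{skoda}, $|g_j|^2e^{-\varphi_j}$ is locally integrable. It is bounded near $\partial D_j$, so $g_jH^2(D_j)\subset A_j$. It is also locally bounded below, so for $f\in A_j$ the quotient $f/g_j$ is locally square integrable, hence holomorphic. Finally, $\varphi_j(z_j)>-\infty$ gives $\nu(z_j)=0$.
\end{proof}

\subsection{H\"ormander's estimate}

We use the estimate of \cite{hormander,demailly} in its usual form for nonsmooth weights; see \cite[Appendix]{blocki}.

\begin{Theorem}\label{thm:hor}
Let $\phi$ be plurisubharmonic on a pseudoconvex domain $\Omega$. Let $\theta$ be a $\bar\partial$-closed $(0,1)$-form with $L^2_{\rm loc}$ coefficients, and suppose that $i\bar\theta\wedge\theta\le H\,i\partial\bar\partial\phi$ as currents, with $H\ge0$ continuous. Then $\bar\partial Y=\theta$ has a solution with $\int_\Omega|Y|^2e^{-\phi}\le\int_\Omega He^{-\phi}$.
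\end{Theorem}

A solution in $L^2(\Omega,e^{-\phi})$ that is orthogonal to the holomorphic functions has the least norm, so it obeys the same bound.

\section{Useful propositions}\label{s:prop}

\subsection{A sharp boundary estimate}

Let $\mathcal L=L^2(M,e^{-\varphi-\psi})$. The holomorphic functions in $\mathcal L$ form a closed subspace, which is contained in $A\cap\J$.

\begin{Proposition}\label{p:key}
Let $a$ be either $e^s$ or a smooth probability density with compact support in $(-\infty,0)$, and put $v(s)=\int_{-\infty}^sa$. Let $F\in\Oo(M)$ satisfy $v(\psi)F\in\mathcal L$ and $\int_{-\infty}^0 a\sigma_F<\infty$. Let $U$ be the component of $v(\psi)F$ orthogonal to the holomorphic functions in $\mathcal L$. Then
$$\liminf_{s\uparrow0}\sigma_U(s)\le\int_{-\infty}^0a\sigma_F .$$
\end{Proposition}

\begin{proof}
For $\varepsilon,r\in(0,1)$ put $\eta(s)=\varepsilon+\int_s^0v$ and $\Phi=-r\log\eta$. Then $\Phi$ is bounded, and
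$$\Phi'=\frac{rv}\eta\ge0,\qquad\Phi''=\frac{rv^2}{\eta^2}+\frac{ra}\eta\ge0 .$$
On $M$, these functions of $s$ are understood to be composed with $\psi$. The weight $\phi=\varphi+\psi+\Phi$ is plurisubharmonic, with $i\partial\bar\partial\phi\ge\Phi''\,i\partial\psi\wedge\bar\partial\psi$.

Since $\Phi$ is bounded, $L^2(M,e^{-\phi})$ and $\mathcal L$ have the same elements. Hence $e^\Phi U$ is orthogonal to the holomorphic functions in $L^2(M,e^{-\phi})$. Moreover
$$\bar\partial(e^\Phi U)=e^\Phi(\Phi'U+aF)\,\bar\partial\psi .$$
This form is in $L^2_{\rm loc}$, because $U$ is continuous, $a$ and $\Phi'$ are $O(e^s)$, and $e^\psi\in W^{1,2}_{\rm loc}$. By the Cauchy--Schwarz inequality,
$$|\Phi'U+aF|^2\le\Phi''\Big(r|U|^2+\frac{a\eta}r|F|^2\Big).$$
Apply Theorem \ref{thm:hor} with $H=e^{2\Phi}(r|U|^2+a\eta|F|^2/r)$. In view of \eqref{eq:coarea}, it gives
$$\int_{-\infty}^0\eta^{-r}\sigma_U\le r\int_{-\infty}^0\eta^{-r}\sigma_U+\frac1r\int_{-\infty}^0a\eta^{1-r}\sigma_F ,$$
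and all three terms are finite. We have $\eta\le\varepsilon-s$ and $\eta\le R:=1+\int_{-\infty}^0v$. Letting $\varepsilon\to0$, we get
$$(1-r)\int_{-\infty}^0(-s)^{-r}\sigma_U(s)\,ds\le\frac{R^{1-r}}r\int_{-\infty}^0a\sigma_F .$$
If $\sigma_U\ge T$ on some interval $(-\delta,0)$, the left side is at least $T\delta^{1-r}$. Now let $r\uparrow1$.
\end{proof}

From now on $m=\inf\{[f,f]:f\in\Hh,\ f-h_0\in I\}=\pi/K^{I,h_0}_{\partial M,\rho}(z_0)$.

\begin{Corollary}\label{c:level}
Suppose $\J\subset I$. Let $F\in\Oo(M)$ satisfy $F-h_0\in I$ and $\int_s^0\sigma_F<\infty$ for all $s<0$. Then $\sigma_F\ge m$ almost everywhere.
\end{Corollary}

\begin{proof}
Take $a$ with compact support. The function $h=v(\psi)F-U$ is holomorphic and lies in $\mathcal L$, so $h\in\J\subset I$. Thus $f=F-h$ satisfies $f-h_0\in I$. Also $f=U$ where $\psi$ is close to $0$, since $v=1$ there. By Lemma \ref{l:fatou}$(a)$ and Proposition \ref{p:key}, $f\in\Hh$ and $m\le[f,f]\le\int a\sigma_F$. This holds for every such density $a$.
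\end{proof}

\begin{Corollary}\label{c:orth}
If $F\in A$ is orthogonal to $A\cap\J$, then $F\in\Hh$ and $[F,F]\le\langle F,F\rangle$.
\end{Corollary}

\begin{proof}
Take $a=v=e^s$, so that $\int a\sigma_F=\langle F,F\rangle$. For holomorphic $h\in\mathcal L$, the inner product of $e^\psi F$ with $h$ in $\mathcal L$ is $\langle F,h\rangle=0$. So $U=e^\psi F$ and $\sigma_U=e^{2s}\sigma_F$. Apply Proposition \ref{p:key} and Lemma \ref{l:fatou}$(a)$.
\end{proof}

\subsection{Equality in one variable}

\begin{Proposition}\label{p:one}
Fix $j$ and an integer $k\ge0$. Let $g$ be a polynomial with no zeros on $\partial D_j\cup\{z_j\}$ such that $u=\varphi_j/2-\log|g|$ is subharmonic, and put $Q=g\,(w-z_j)^{k+1}$. Suppose that $0\neq f\in gH^2(D_j)\cap A_j$ satisfies
$$[f,f]_j=(k+1)\langle f,f\rangle_j,\qquad[h,f]_j=0\ \text{ for all }h\in QH^2(D_j).$$
Then $u$ is harmonic and $\chi_{j,z_j}^{k+1}=\chi_{j,-u}$.
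\end{Proposition}

\begin{proof}
We drop the index $j$, take $\psi=2(k+1)G$, and put $N=\langle f,f\rangle>0$. Define $L\in L^2(\partial D)$ by
$$\frac LQ\,dw=\bar fe^{-\varphi}\frac{|dw|}{|\nabla\psi|}.$$
The orthogonality assumption and Lemma \ref{l:H2}$(b)$ give $L\in H^2(D)$. The function $fL/Q$ is holomorphic on $D\setminus\{z\}$. So Cauchy's theorem and the first assumption give, for almost every $s<0$,
$$\int_{\{\psi=s\}}\frac{fL}Q\,dw=\int_{\partial D}\frac{fL}Q\,dw=N .$$
Put $W=|L/Q|^2e^{\varphi+\psi}$. Then
\begin{equation}\label{eq:W}
\log W=2\log|L|+2u+2(k+1)\big(G-\log|w-z|\big)
\end{equation}
is subharmonic, and so is $W$. Hence $\tau(s)=\int_{\{\psi=s\}}W|\nabla\psi||dw|$ is nondecreasing. By Lemma \ref{l:H2}$(a)$ and the definition of $L$, it tends to $N$ as $s\uparrow0$. The Cauchy--Schwarz inequality on $\{\psi=s\}$ now gives
$$N^2\le\sigma_f(s)\tau(s)\le\sigma_f(s)N .$$
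But $\int_{-\infty}^0e^s\sigma_f=N$ by \eqref{eq:coarea}. Therefore $\sigma_f=\tau=N$ almost everywhere, and $W$ is a positive harmonic function.

Since $0\le\Delta\log W=-|\nabla W|^2/W^2$, the function $W$ is constant. The three subharmonic terms in \eqref{eq:W} then have a constant sum, so each is harmonic. Thus $u$ is harmonic, $L$ has no zeros, and $e^{(k+1)G+u}$ is a constant multiple of $|(w-z)^{k+1}/L|$.
\end{proof}

\section{Proofs of Theorem \ref{thm:A} and Theorem \ref{thm:B}}\label{s:proof}

\subsection{Proof of Theorem \ref{thm:B}}

Let $F\in\Oo(M)$ satisfy $F-h_0\in I$ and $\int_M|F|^2\tilde\rho<\infty$. Since $c$ is bounded away from zero on bounded intervals, Corollary \ref{c:level} applies. With \eqref{eq:coarea} it yields
\begin{equation}\label{eq:ineq}
\int_M|F|^2\tilde\rho=\int_{-\infty}^0c(-s)e^s\sigma_F(s)\,ds\ge C_0m .
\end{equation}
This is \eqref{eq:main}. It also shows that $m<\infty$, so $f_0$ exists and is unique by Lemma \ref{l:fatou}$(b)$. We treat equality in two steps.

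\medskip
\emph{Step 1: the conditions are necessary.} Assume equality in \eqref{eq:main}. The weight $\tilde\rho$ has a positive lower bound on each set $\{\psi>s\}$. By the sub-mean value inequality and the maximum principle, a minimizing sequence for the Bergman problem is locally bounded. Montel's theorem and Fatou's lemma then give a minimizer $F$. Equality in \eqref{eq:ineq} forces $\sigma_F=m$ almost everywhere, that is,
\begin{equation}\label{eq:linear}
\int_{\{\psi<s\}}|F|^2e^{-\varphi}=me^s\qquad(s\le0).
\end{equation}
In particular $\langle F,F\rangle=m$. By \eqref{eq:ineq} with $c\equiv1$, $F$ minimizes $\langle\cdot,\cdot\rangle$ in its class modulo $I$, so it is orthogonal to $A\cap\J$. Corollary \ref{c:orth} gives $[F,F]\le m$. Hence $F=f_0$, and
\begin{equation}\label{eq:both}
[F,F]=\langle F,F\rangle,\qquad[h,F]=0\ \text{ for all }h\in\Hh\cap\J .
\end{equation}

Let $d_\alpha$ be the Taylor coefficients of $F$ at $z_0$. By \eqref{eq:parseval} and \eqref{eq:linear}, for each $\alpha$ there is a constant $C_\alpha$ with
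$$|d_\alpha|^2e^{(\ell(\alpha)-1)s}\le C_\alpha\sup_{\{\psi<s\}}e^\varphi$$
for all very negative $s$. Letting $s\to-\infty$ shows that $d_\alpha=0$ when $\ell(\alpha)<1$. Since $F\notin\J$, some $\alpha\in E$ has $d_\alpha\ne0$, by \eqref{eq:J}. This proves $(1)$. For that $\alpha$, the same bound and upper semicontinuity give $\varphi(z_0)>-\infty$.

Next we separate the variables. Take $g_j$ from Lemma \ref{l:g}. As $g_j(z_j)\ne0$, every order of vanishing at $z_j$ occurs in $A_j$. Let $e_{j,k}\in A_j$ be a unit vector that vanishes to order exactly $k$ and is orthogonal to all functions vanishing to higher order. These vectors are orthonormal. Corollary \ref{c:orth}, in one variable and with $\psi=2(k+1)G_j$, shows that they lie in $H^2(D_j)$ and that
\begin{equation}\label{eq:ray}
[f,f]_j\le(k+1)\langle f,f\rangle_j\qquad\text{for }f\in\operatorname{span}(e_{j,0},\dots,e_{j,k}).
\end{equation}

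Put $e_\alpha=\prod_je_{j,\alpha_j}$. On $A_j$, the functional $\langle\cdot,e_{j,k}\rangle_j$ is a linear combination of Taylor coefficients of order at most $k$. Integrating one variable at a time, we see that for $h\in A$ the number $\langle h,e_\alpha\rangle$ is a linear combination of the $h_\beta$ with $\beta_j\le\alpha_j$ for all $j$. So for $\alpha\in E$, \eqref{eq:J} shows that $e_\alpha$ is orthogonal to $A\cap\J$, and that it is congruent modulo $\J$ to a nonzero multiple of $(w-z_0)^\alpha$.

Let $E'=\{\alpha\in E:d_\alpha\ne0\}$. For suitable $a_\alpha\ne0$, the difference $F-\sum_{\alpha\in E'}a_\alpha e_\alpha$ both lies in $A\cap\J$ and is orthogonal to it. Thus
$$F=\sum_{\alpha\in E'}a_\alpha e_\alpha .$$
Distinct elements of $E$ differ in at least two coordinates, so $[e_\alpha,e_\beta]=0$ for them, by \eqref{eq:prod}. Now \eqref{eq:both} and \eqref{eq:ray} give
$$\sum_{\alpha\in E'}|a_\alpha|^2=[F,F]=\sum_{\alpha\in E'}|a_\alpha|^2\sum_j\frac{[e_{j,\alpha_j},e_{j,\alpha_j}]_j}{p_j}\le\sum_{\alpha\in E'}|a_\alpha|^2 .$$
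So for $\alpha\in E'$, the vector $e_{j,\alpha_j}$ gives equality in \eqref{eq:ray} with $k=\alpha_j$. A null vector of a semidefinite form is orthogonal to every vector for that form. Hence
\begin{equation}\label{eq:null}
[e_{j,\alpha_j},e_{j,\alpha_j}]_j=\alpha_j+1,\qquad[e_{j,\alpha_j},e_{j,k}]_j=0\ \text{ for }k<\alpha_j .
\end{equation}

If $n=1$, then $F$ is a multiple of $e_{1,\alpha_1}$. By \eqref{eq:both}, Proposition \ref{p:one} applies with $g=1$, and it gives $(2)$ and $(3)$.

Let $n>1$, $\alpha\in E'$ and $h\in g_1(w_1-z_1)^{\alpha_1+1}H^2(D_1)$. Then $\tilde h=h\prod_{l\ge2}e_{l,\alpha_l}$ lies in $\Hh\cap\J$. For $\beta\in E'$, expand $[\tilde h,e_\beta]$ by \eqref{eq:prod}.
\begin{itemize}
\item The term $j=1$ vanishes unless $\beta_l=\alpha_l$ for all $l\ge2$, that is, unless $\beta=\alpha$.
\item A term $j\ge2$ vanishes unless $\beta_1>\alpha_1$ and $\beta_l=\alpha_l$ for $l\ne1,j$. In that case $\beta_j<\alpha_j$, and the term vanishes by \eqref{eq:null}.
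\end{itemize}
Therefore $0=[\tilde h,F]=\bar a_\alpha p_1^{-1}[h,e_{1,\alpha_1}]_1$. So Proposition \ref{p:one} applies to $e_{1,\alpha_1}$ with $g=g_1$. The same holds in each variable, which proves $(2)$ and $(3)$.

\medskip
\emph{Step 2: the conditions are sufficient.} Assume $(1)$--$(3)$. Now $g_j$ is the function in $(2)$, and again $E'=\{\alpha\in E:d_\alpha\ne0\}$. Let $k=\alpha_j$ for some $\alpha\in E'$. By $(2)$ and $(3)$ there is $q\in\Oo(D_j)$ with $|q|=e^{\varphi_j/2+(k+1)G_j}$. Put
$$F_{j,k}=2q\,\frac{\partial G_j}{\partial w},\qquad\xi_{j,k}(h)=\operatorname{Res}_{z_j}\frac hq .$$
The function $F_{j,k}$ is holomorphic, bounded and divisible by $g_j$. It lies in $A_j$ and vanishes to order exactly $k$ at $z_j$. The functional $\xi_{j,k}$ involves only Taylor coefficients of order at most $k$.

Along a level curve of $G_j$ we have $2(\partial G_j/\partial w)\,dw=i|\nabla G_j||dw|$. Also $\bar qe^{-\varphi_j}=e^{2(k+1)G_j}/q$. So for $h\in\Oo(D_j)$ divisible by $g_j$, the residue theorem gives
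$$\int_{\{G_j=t\}}h\overline{F_{j,k}}e^{-\varphi_j}\frac{|dw|}{|\nabla G_j|}=\frac{e^{2(k+1)t}}i\int_{\{G_j=t\}}\frac hq\,dw=2\pi e^{2(k+1)t}\xi_{j,k}(h).$$
Letting $t\uparrow0$, or integrating in $t$, we obtain
$$[h,F_{j,k}]_j=\pi\xi_{j,k}(h),\qquad\int_{\{2p_jG_j<s\}}h\overline{F_{j,k}}e^{-\varphi_j}=\frac{\pi e^{(k+1)s/p_j}}{k+1}\xi_{j,k}(h).$$
The first formula holds for $h\in H^2(D_j)$ divisible by $g_j$. The second holds for all $h\in A_j$, since such $h$ are automatically divisible by $g_j$.

Every $h\in\Hh$ is divisible by $g_j$. For $n=1$ this is trivial. For $n>1$, the Cauchy formula in a variable $w_l$ with $l\ne j$ shows that $|h|^2e^{-\varphi_j}$ is locally integrable on $M$. So $h/g_j$ is locally square integrable, hence holomorphic.

For $\alpha\in E'$ put $F_\alpha=\prod_jF_{j,\alpha_j}$ and $\xi_\alpha=\bigotimes_j\xi_{j,\alpha_j}$. Integrate one variable at a time, starting with $w_j$ on the face $\partial D_j\times M_j$. Since $\ell(\alpha)=1$, we get
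\begin{equation}\label{eq:repr}
[h,F_\alpha]=\kappa_\alpha\xi_\alpha(h)\ \ (h\in\Hh),\qquad\int_{\{\psi<s\}}h\overline{F_\alpha}e^{-\varphi}=e^s\kappa_\alpha\xi_\alpha(h)\ \ (h\in A).
\end{equation}
By $(1)$ and \eqref{eq:J}, some linear combination $F\in\Hh\cap A$ of the $F_\alpha$ satisfies $F-f_0\in\J$. Each $\xi_\alpha$ vanishes on $\J$. So the first formula in \eqref{eq:repr} gives $[f_0-F,F]=0$. Hence $[F,F]\le[f_0,f_0]$, and $F=f_0$ by uniqueness.

Comparing the two formulas in \eqref{eq:repr} for $h=F$ now gives \eqref{eq:linear}. Thus $\sigma_F=m$ almost everywhere, and \eqref{eq:ineq} is an equality. This proves Theorem \ref{thm:B} and Remark \ref{r:1}. \qed

\subsection{Proof of Theorem \ref{thm:A}}

Take for $I$ the maximal ideal, and $h_0=1$. By \eqref{eq:J}, the assumption $\ell(0)=\sum_j1/p_j\le1$ says that $\J\subset I$. Since $f_0(z_0)=1$, condition $(1)$ of Theorem \ref{thm:B} holds exactly when $\ell(0)=1$. In that case $E=\{0\}$, and the remaining conditions of the two theorems coincide. \qed

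\section{Proof of Theorem \ref{thm:C}}\label{s:S}

Let $m_j$ and $b_j$ be the infima of $[f,f]_j$ and $\langle f,f\rangle_j$ over the functions $f$ on $D_j$ that agree with $h_j$ up to order $k_j$ at $z_j$. By duality in the finite-dimensional space of jets, there are linear combinations $\xi_j,\xi_j'$ of the Taylor coefficients of order at most $k_j$ such that
$$\xi_j(h_j)=\xi_j'(h_j)=1,\qquad|\xi_j(f)|^2\le[f,f]_j/m_j,\qquad|\xi'_j(f)|^2\le\langle f,f\rangle_j/b_j .$$
If $b_j=\infty$, this means that $\xi_j'$ vanishes on $A_j$. A tensor product of these functionals, one in each variable, takes the value $1$ on every $f$ with $f-h_0\in I$.

Apply $\xi_1,\dots,\xi_n$ in turn to functions in $\Oo(M)\cap C(\overline M)$, and pass to the closure. This gives $\|f\|^2_{S,\lambda}\ge\pi^{-n}\prod_jm_j$ whenever $f-h_0\in I$. The product of the one-variable minimizers lies in $H^2_\lambda(M,S)$ by Lemma \ref{l:H2}$(c)$, and it attains this bound. Hence
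$$K^{I,h_0}_{S,\lambda}(z_0)=\pi^n\Big/\prod_jm_j .$$

On the face $\partial D_j\times M_j$, apply $\xi_j$ and then the $\xi'_l$ with $l\ne j$. Summing over the faces gives the first inequality in
\begin{equation}\label{eq:S}
\frac\pi{K^{I,h_0}_{\partial M,\rho}(z_0)}\ge\sum_j\frac{m_j}{p_j}\prod_{l\ne j}b_l\ge\Big(\sum_j\frac{k_j+1}{p_j}\Big)\prod_l\frac{m_l}{k_l+1}.
\end{equation}
In particular every $b_l$ is finite. The second inequality follows from $b_l\ge m_l/(k_l+1)$, which is Theorem \ref{thm:B} on $D_l$ with $\psi=2(k_l+1)G_l$ and $c\equiv1$. This proves the inequality of Theorem \ref{thm:C}.

Since $n>1$, equality in \eqref{eq:S} forces $b_l=m_l/(k_l+1)$ for every $l$. By Theorem \ref{thm:B}, this is equivalent to the stated conditions. Conversely, under those conditions a single function attains both $m_l$ and $b_l$, by Remark \ref{r:1}. By \eqref{eq:prod}, the product of these functions gives equality throughout \eqref{eq:S}. \qed

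\end{document}
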